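\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Convex hulls of trained neurons: an envelope formula and nearly linear-time separation for all continuous activations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strongest convex relaxation of a trained neuron is the convex hull of its graph. For a box domain, Carrasco and Mu\~noz (2024) described this hull by a recursion that applies to convex and S-shaped activations. We remove the shape assumption. For every continuous activation, we express the envelopes of the neuron through a non-recursive convex minimization. It has one variable for each interval on which the activation is concave, and it never needs more variables than the neuron has inputs. Two variables suffice for GELU and SiLU. From this formula we derive a separation algorithm for arbitrary continuous activations whose running time is nearly linear in the number $n$ of inputs. We also determine how far exact, finite procedures can go. With one concave interval, $O(\log n)$ one-dimensional convexifications are enough. With two, no finite number is enough in general.
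\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the convex hull of the graph of a single neuron,
\begin{equation}\label{eq:S}
S:=\{(x,y)\in D\times\R \,:\, y=\sigma(w^\top x+b)\},
\end{equation}
where $D\subseteq\R^n$ is a bounded box and the activation $\sigma:\R\to\R$ is continuous. An optimization model containing a trained network has one such constraint per neuron, and the bounds available to a solver depend on how tightly these constraints are relaxed.

Relaxing only the univariate graph of $\sigma$ is simple, but it discards the geometry of $D$ and can be weak \cite{salman}. The full hull $\conv(S)$ is known for convex $\sigma$ \cite{trx,anderson,tjandra}. Carrasco and Mu\~noz \cite{cm} went beyond convexity. They treat activations whose concave envelope on every interval is a secant followed by the function itself. This class includes the \emph{S-shaped} functions, which are convex up to some point and concave after it. Their formula is a recursion on the dimension that uses up to $n$ one-dimensional convexifications, and they raise the question of a non-recursive one. Activations that change curvature twice, such as GELU and SiLU, lie outside their class.

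\paragraph{Contribution.}
We describe $\conv(S)$ for \emph{every} continuous $\sigma$.
\begin{enumerate}
\item The concave envelope at a point is obtained by sorting its coordinates and minimizing an explicit convex function of $r$ slopes (Theorem~\ref{thm:main}). One may take $r$ to be the number of concave intervals of $\sigma$, or $r=n$ with no assumption on $\sigma$. For S-shaped $\sigma$ we get a non-recursive formula with a single scalar parameter (Corollary~\ref{cor:S}).
\item A valid inequality that is within $\eps$ of the envelope at a given point can be found in time nearly linear in $n$. For Lipschitz $\sigma$, the dependence on $1/\eps$ is polylogarithmic (Theorem~\ref{thm:fast}).
\item With one concave interval, exact separation takes $O(\log n)$ one-dimensional convexifications. For piecewise linear $\sigma$ it takes strongly polynomial time (Theorem~\ref{thm:exact}).
\item With two concave intervals, finitely many one-dimensional convexifications do not suffice in general, even for $n=2$ (Theorem~\ref{thm:nofinite}). Hence no recursion of the kind used in \cite{cm} can handle all activations.
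\end{enumerate}
The results carry over to products of simplices. The underlying reduction to convex activations holds on every compact convex domain (Theorem~\ref{thm:domains}).

\paragraph{Notation.}
As in \cite{cm}, $\R^n_+$ consists of the vectors with strictly positive entries, $e_i$ is the $i$-th unit vector, and $\one$ is the all-ones vector. The concave and convex envelopes of $f$ over $D$ are $\conc(f,D)$ and $\conv(f,D)$. We put $t^+=\max\{t,0\}$, and minima of vectors are taken entrywise. Throughout,
\[
a(x):=w^\top x+b,\qquad f(x):=\sigma(a(x)),\qquad I:=a(D).
\]

\section{Literature review}\label{sec:lit}

\paragraph{Relaxations of trained neural networks.}
Univariate relaxations are available for many activations \cite{wilhelm,kern}, and hulls of small groups of neurons can be approximated \cite{prima}. Exact descriptions that include the affine map began with piecewise linear convex activations \cite{anderson,tjandra}. Han and G\'omez \cite{han} treat the sign activation. Anh-Nguyen and Huchette \cite{nguyen} treat piecewise linear activations in an extended space with one indicator variable per piece, and separate in nearly linear time for staircase functions. Ranjan et al.\ \cite{ranjan} obtain the hulls for soft-thresholding and for the saturated linear unit. For the latter, they write the envelope as a one-parameter infimum of envelopes of convex functions, which is a special case of the device used here. The work closest to ours is \cite{cm}.

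\paragraph{Convex and concave envelopes.}
For convex $\sigma$, the concave envelope of $f$ on the unit cube is a Lov\'asz extension \cite{lovasz}; see Tawarmalani, Richard and Xiong \cite[Corollary 3.14]{trx}. It is affine on each simplex of the Kuhn triangulation. We show that this triangulation decomposes the envelope for every $\sigma$, although the pieces need not be affine. Sorting also drives the convexification of permutation-invariant functions in \cite{ktr}, which in our setting corresponds to equal weights.

\paragraph{Convex order and persuasion.}
Two ideas from other fields guided this work. The first is that a sum of random variables with given marginals is largest in the convex order when they are comonotone \cite{meilijson}. The second comes from Bayesian persuasion, where maximizing $\mathbb{E}\,\sigma(Z)$ under a convex-order bound on $Z$ is dual to finding a cheapest convex majorant of $\sigma$ \cite{kolotilin,dworczak}. The middle expression in \eqref{eq:main} below is this dual problem for a discrete prior. Our functions $p_s$ are modelled on the price functions of Dworczak and Martini \cite{dworczak}, and Corollary~\ref{cor:S} is the counterpart of the optimality of upper censorship for S-shaped payoffs \cite{kolotilin,kmz}. We give direct proofs of everything we need from this circle of ideas.

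\paragraph{Separation algorithms.}
Linear optimization over $S$ reduces to $n$ univariate problems, so the ellipsoid method already gives weak separation in polynomial time \cite{gls}. Our aim is a running time close to that of the convex case. We use two results as black boxes: the algorithm of Dong, Lee and Ye \cite{dly} for linear programs of small treewidth, and that of Dadush et al.\ \cite{dadush} for linear programs with two variables per inequality.

\section{Main results and discussion}\label{sec:results}

\subsection{Definitions and reductions}

The set $\conv(S)$ is the region between $\conv(f,D)$ and $\conc(f,D)$. Since $\conv(f,D)=-\conc(-f,D)$ and $\sigma$ is arbitrary, only concave envelopes need to be discussed. Following \cite{cm}, we drop variables with zero weight and reflect and rescale the others. Thus, unless stated otherwise,
\[
D=[0,1]^n,\qquad w\in\R^n_+,\qquad I=[b,b+W],\qquad W:=w^\top\one .
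\]

\begin{definition}\label{def:simplex}
For a permutation $\pi$ of $\{1,\dots,n\}$ and $k=0,\dots,n$, let
\[
v_k:=\sum_{i=1}^k e_{\pi(i)},\qquad z_k:=a(v_k).
\]
The \emph{Kuhn simplex} of $\pi$ is
\[
\Delta_\pi:=\conv\{v_0,\dots,v_n\}=\{x\in[0,1]^n: x_{\pi(1)}\ge\dots\ge x_{\pi(n)}\},
\]
and its \emph{cells} are the intervals $I_k:=[z_{k-1},z_k]$, $k=1,\dots,n$. A point $x\in\Delta_\pi$ is the convex combination $\sum_k\lambda_kv_k$, where
\[
\lambda_k:=x_{\pi(k)}-x_{\pi(k+1)},\qquad x_{\pi(0)}:=1,\quad x_{\pi(n+1)}:=0 .
\]
\end{definition}

\begin{definition}\label{def:cut}
A \emph{convex majorant} is a continuous convex function $p:I\to\R$ with $p\ge\sigma$. Given $\pi$, we associate with any $p:I\to\R$ the affine function
\[
A_p(y):=p(z_0)+\sum_{k=1}^n\big(p(z_k)-p(z_{k-1})\big)\,y_{\pi(k)} .
\]
\end{definition}

Note that $A_p(v_k)=p(z_k)$, and so $A_p(x)=\sum_k\lambda_kp(z_k)$. Next we single out a finite-dimensional family of majorants.

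\begin{definition}\label{def:cover}
A \emph{cover} is a list $J_1,\dots,J_r\subseteq I$ of $r\ge0$ nonempty closed intervals, possibly single points, such that $\sigma$ is convex on every interval contained in $I\setminus\bigcup_jJ_j$. It is a \emph{concave cover} if $\sigma$ is concave on each $J_j$. For a cover and $s\in\R^r$, define
\[
\ell_j(s_j;z):=\max_{t\in J_j}\{\sigma(t)+s_j(z-t)\},\qquad
p_s(z):=\max\{\sigma(z),\ell_1(s_1;z),\dots,\ell_r(s_r;z)\}.
\]
\end{definition}

Thus $\ell_j(s_j;\cdot)$ is the lowest line of slope $s_j$ that lies above $\sigma$ on $J_j$. The cells $I_1,\dots,I_n$ form a cover for every $\sigma$.

Finally, we call $(\delta,\Lambda)$, with $\delta,\Lambda\ge0$, a \emph{modulus} of $\sigma$ if
\[
|\sigma(z)-\sigma(z')|\le\delta+\Lambda|z-z'|\qquad\forall z,z'\in I .
\]
By uniform continuity, every $\delta>0$ admits such a $\Lambda$. If $\sigma$ is Lipschitz on $I$, we can take $\delta=0$.

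\subsection{Main result: concave envelopes}

\begin{theorem}\label{thm:main}
Let $w\in\R^n_+$, $b\in\R$, and let $\sigma$ be continuous. Let $x\in\Delta_\pi$, and let $J_1,\dots,J_r$ be either a concave cover or the cells of $\pi$. Define
\[
F_x(s):=\sum_{k=0}^n\lambda_k\max\{\sigma(z_k),\ell_1(s_1;z_k),\dots,\ell_r(s_r;z_k)\}.
\]
Then
\begin{equation}\label{eq:main}
\conc(f,[0,1]^n)(x)\;=\;\inf_{p\text{ convex majorant}}\ \sum_{k=0}^n\lambda_k\,p(z_k)\;=\;\inf_{s\in\R^r}F_x(s),
\end{equation}
and this value equals $\conc(f,\Delta_\pi)(x)$. Moreover:
\begin{enumerate}
\item $F_x$ is convex, and for every $s$ the affine function $A_{p_s}$ overestimates $f$ on $[0,1]^n$ and has value $F_x(s)$ at $x$.
\item If $(\delta,\Lambda)$ is a modulus of $\sigma$, the minimum of $F_x$ over $[-\Lambda,\Lambda]^r$ exceeds \eqref{eq:main} by at most $\delta$. In particular, both infima are attained when $\sigma$ is Lipschitz on $I$.
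\end{enumerate}
\end{theorem}

Every $s$ yields a valid inequality $y\le A_{p_s}(x)$ for $S$, so stopping the minimization early is safe. As $\pi$ and $s$ vary, these inequalities and their analogues for $-\sigma$ describe $\conv(S)$ within $D\times\R$.

\begin{example}\label{ex:main}
Let $w=(1,1)$, $b=-1$, $x=(\frac34,\frac14)$, and
\[
\sigma(z)=\max\{-2z^2-4z,\ -2z^2+4z+1\}.
\]
Here $(z_0,z_1,z_2)=(-1,0,1)$, and $[-1,-\frac18]$, $[-\frac18,1]$ is a concave cover. Let $t\approx0.37$ be the root of $(1-t^2)^2=2t$ in $(0,\frac12)$, and put
\[
m_1=-\frac1{2(1-t)}\in(-1,-\tfrac12),\qquad m_2=\frac1{2(1+t)}\in(0,1).
\]
The tangents to the two parabolas at $m_1$ and $m_2$ are
\[
2m_1^2-4(1+m_1)z\qquad\text{and}\qquad 2m_2^2+1+4(1-m_2)z .
\]
They cross at $z=0$, because $2m_1^2-2m_2^2=2t/(1-t^2)^2=1$. Their maximum $p$ is therefore a convex majorant that is affine on both cells and touches $\sigma$ at $m_1$ and $m_2$. Hence $A_p=f$ at the points $y^1=(1+m_1,0)\in[v_0,v_1]$ and $y^2=(1,m_2)\in[v_1,v_2]$. Since $x=\frac{1-t}2y^1+\frac{1+t}2y^2$, the upper bound $A_p(x)$ from \eqref{eq:main} is tight:
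\begin{equation}\label{eq:V}
\conc(f,[0,1]^2)(x)=\frac{1-t}2\,\sigma(m_1)+\frac{1+t}2\,\sigma(m_2)=\frac{5+t}2-\frac1{2(1-t^2)} .
\end{equation}
This supporting hyperplane touches the graph at no vertex of the box. Its two contact points have to be determined jointly.
\end{example}

\paragraph{Reach of Theorem~\ref{thm:main}.}
For convex $\sigma$ we may take $r=0$, and \eqref{eq:main} becomes the formula of \cite{trx}. For S-shaped $\sigma$, both envelopes need $r\le1$. For GELU, SiLU and hard-swish, the concave envelope needs $r\le2$ and the convex envelope needs $r\le1$, whatever the value of $n$; see Appendix~\ref{app:list}. If $\sigma$ oscillates, or has no concave cover at all, we use the cells. In that case \eqref{eq:main} depends on $\sigma$ only through the $n$ univariate envelopes $\conc(\sigma,I_k)$.

\paragraph{A non-recursive formula in the S-shaped case.}
Here the optimality condition for $s$ identifies an optimal convex combination.

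\begin{corollary}\label{cor:S}
If $\sigma$ is S-shaped and $x\in\Delta_\pi$, then $\conc(f,[0,1]^n)(x)$ equals
\begin{equation}\label{eq:pool}
\max_{0\le\theta\le1}\Big\{\theta\,f\big(\min\{x/\theta,\one\}\big)+(1-\theta)f(0)+\sum_{k=1}^n\big(f(v_k)-f(v_{k-1})\big)\,(x_{\pi(k)}-\theta)^+\Big\},
\end{equation}
where the first term is read as $0$ when $\theta=0$.
\end{corollary}

At $\theta=0$ the bracket is the formula for convex activations, and at $\theta=1$ it is $f(x)$. The tie points of \cite{cm}, which change from face to face, do not appear.

\paragraph{Other domains.}
The first part of the next theorem does not depend on the shape of the domain.

\begin{theorem}\label{thm:domains}
Let $\sigma$ be continuous, $w\in\R^n$, and let $D\subseteq\R^n$ be compact and convex.
\begin{enumerate}
\item For $x\in D$, we have $\conc(f,D)(x)=\inf_p\conc(p\circ a,D)(x)$, where $p$ ranges over the convex majorants. Given a concave cover, it suffices to take $p=p_s$ with $s\in\R^r$.
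\item If $w\ge0$ and $\Delta_\pi\subseteq D\subseteq[0,1]^n$, then $\conc(f,D)=\conc(f,[0,1]^n)$ on $\Delta_\pi$.
\end{enumerate}
\end{theorem}

The second part handles products of simplices with arbitrary weights. In each factor $\{x\ge0:x_0+\dots+x_d=1\}$, order the variables so that $w_0\le\dots\le w_d$ and substitute $u_i=x_i+\dots+x_d$. The factor becomes $1\ge u_1\ge\dots\ge u_d\ge0$, and $u_i$ has weight $w_i-w_{i-1}\ge0$. The product becomes a union of Kuhn simplices, so its envelope is the restriction of an envelope over a box.

\subsection{Main results: separation}

To separate a point $(x,y)$ from above, we look for an affine overestimator $A$ of $f$ that is tight, or nearly tight, for the envelope at $x$. Then we compare $y$ with $A(x)$.

We count arithmetic operations on real numbers and evaluations of $\sigma$ at unit cost. As in \cite{cm}, univariate problems are left to a subroutine. A \emph{support query} takes a closed interval $J\subseteq I$ and a slope $s$, and returns a maximizer of $\sigma(t)-st$ over $J$. A \emph{one-dimensional convexification} computes $\conc(\sigma,J)$. It gives access to the values and one-sided derivatives of this envelope, and it answers support queries on $J$.

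\begin{theorem}\label{thm:fast}
Let $\sigma$ be continuous, let $\eps>0$, and let $(\eps/2,\Lambda)$ be a given modulus of $\sigma$. Put $L:=\log_2(2+\Lambda W/\eps)$. For any $x\in[0,1]^n$, one can compute an affine function $A$ with
\[
A\ge f\ \text{ on }[0,1]^n,\qquad A(x)\le\conc(f,[0,1]^n)(x)+\eps,
\]
using $O(nL^2)$ support queries and $n\,(L+\log n)^{O(1)}$ expected operations. The queries only need to be solved to additive error $\eps/12$ in value.
\end{theorem}

Reading $x$ takes $n$ steps, so the dependence on $n$ is optimal up to logarithmic factors. A simpler, deterministic method is available when $\sigma$ has a concave cover of fixed size $r$. The function $F_x$ is $W$-Lipschitz in the maximum norm, and a subgradient costs $r$ support queries and $O(n)$ operations. The ellipsoid method on $[-\Lambda,\Lambda]^r$ then needs $O(L)$ queries and $O(n\log n+nL)$ operations in total.

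In two cases we can take $\eps=0$.

\begin{theorem}\label{thm:exact}
An affine overestimator $A$ of $f$ on $[0,1]^n$ with $A(x)=\conc(f,[0,1]^n)(x)$ can be computed
\begin{enumerate}
\item with $O(\log n)$ one-dimensional convexifications and $O(n\log n)$ operations, if $n\ge2$ and $\sigma$ is $\Lambda$-Lipschitz on $I$ with a given concave cover of size one;
\item in strongly polynomial time, if $\sigma$ is continuous piecewise linear and given by its pieces.
\end{enumerate}
\end{theorem}

The first case contains the Lipschitz S-shaped activations, for which \cite{cm} uses up to $n$ convexifications. It also contains the convex envelopes for GELU and SiLU. It does not extend to covers of size two.

\begin{theorem}\label{thm:nofinite}
Consider the instance in Example~\ref{ex:main}. No procedure that starts from rational numbers and performs finitely many arithmetic operations, comparisons, square roots, evaluations of $\sigma$ and one-dimensional convexifications can output $\conc(f,[0,1]^2)(\frac34,\frac14)$.
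\end{theorem}

\section{Preliminary lemmas}\label{sec:lemmas}

The first two lemmas translate between univariate convex functions and multivariate affine overestimators. The first is known \cite{lovasz,trx}, and we include its short proof.

\begin{lemma}\label{lem:lift}
If $p:I\to\R$ is convex, then $p(a(y))\le A_p(y)$ for all $y\in[0,1]^n$.
\end{lemma}

\begin{proof}
Since $p\circ a-A_p$ is convex, we may assume $y\in\{0,1\}^n$. Put $t_k=b+\sum_{i\le k}w_{\pi(i)}y_{\pi(i)}$, so that $z_0\le t_k\le z_k$. We claim that
\[
p(t_k)-p(t_{k-1})\le\big(p(z_k)-p(z_{k-1})\big)\,y_{\pi(k)} .
\]
If $y_{\pi(k)}=0$, both sides vanish. Otherwise, both sides are increments of $p$ over intervals of length $w_{\pi(k)}$, and the claim follows from convexity and $t_{k-1}\le z_{k-1}$. Summing over $k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:project}
Let $K\subseteq\R^n$ be compact and convex with $a(K)=I$. Let $A$ be affine with $A\ge f$ on $K$, and let $(\delta,\Lambda)$ be a modulus of $\sigma$. Then there is a convex $\Lambda$-Lipschitz function $p:\R\to\R$ such that $p\ge\sigma$ on $I$ and $p\circ a\le A+\delta$ on $K$.
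\end{lemma}

\begin{proof}
Set
\[
p(z):=\delta+\min_{y\in K}\{A(y)+\Lambda|z-a(y)|\}.
\]
The minimand is jointly convex in $(y,z)$ and $\Lambda$-Lipschitz in $z$, so $p$ is convex and $\Lambda$-Lipschitz. For $z\in I$ and $y\in K$,
\[
\delta+A(y)+\Lambda|z-a(y)|\ge\delta+\sigma(a(y))+\Lambda|z-a(y)|\ge\sigma(z).
\]
Finally, using $y$ itself in the minimum gives $p(a(y))\le A(y)+\delta$.
\end{proof}

The next two lemmas show that the functions $p_s$ are convex majorants, and that no others are needed.

\begin{lemma}\label{lem:convex}
For every cover and every $s\in\R^r$, the function $p_s$ is a convex majorant.
\end{lemma}

\begin{proof}
Clearly $p_s$ is continuous and $p_s\ge\sigma$. We first show that at each interior point $z$ of $I$, some line touches $p_s$ at $z$ and stays below $p_s$ near $z$. If $p_s(z)=\ell_j(s_j;z)$ for some $j$, take that line. Otherwise $\sigma(z)>\ell_j(s_j;z)$ for all $j$, so $z$ lies outside the closed set $\bigcup_jJ_j$. Then $\sigma$ is convex near $z$, and we take a local supporting line of $\sigma$. In both cases,
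\begin{equation}\label{eq:mid}
p_s(z-h)+p_s(z+h)\ge2p_s(z)\qquad\text{for all small }h>0 .
\end{equation}

Suppose that $p_s$ rises above its chord over some interval $[\alpha,\beta]\subseteq I$. Let $z$ be the largest maximizer on $[\alpha,\beta]$ of $p_s$ minus the chord. Then $\alpha<z<\beta$, and \eqref{eq:mid} fails at $z$. Hence $p_s$ is convex.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $p:\R\to\R$ be convex and $\Lambda$-Lipschitz with $p\ge\sigma$ on $I$. Consider a cover such that, for each $j$, either $\sigma$ is concave on $J_j$ or $p$ is affine on $J_j$. Then $p_s\le p$ on $I$ for some $s\in[-\Lambda,\Lambda]^r$.
\end{lemma}

\begin{proof}
For each $j$ we find an affine function $h_j$ with $h_j\le p$ on $\R$ and $h_j\ge\sigma$ on $J_j$. If $p$ is affine on $J_j$, take a supporting line of $p$ at the midpoint of $J_j$. If $\sigma$ is concave on $J_j$, separate the disjoint convex sets
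\[
\{(z,y):z\in\R,\ y>p(z)\}\qquad\text{and}\qquad\{(z,y):z\in J_j,\ y\le\sigma(z)\}.
\]
The first set projects onto all of $\R$, so the separating line is not vertical. It is the graph of the desired $h_j$.

Let $s_j$ be the slope of $h_j$. Since $h_j\le p$ on $\R$, we have $|s_j|\le\Lambda$. Since $h_j\ge\sigma$ on $J_j$, we have $\ell_j(s_j;\cdot)\le h_j\le p$. Together with $\sigma\le p$, this gives $p_s\le p$.
\end{proof}

\section{Concave envelope proof}\label{sec:envproof}

We use the standard fact that the concave envelope of a continuous function over a compact convex set is the pointwise infimum of its affine overestimators.

\subsection{The general formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\ell_j(s_j;z_k)$ is a maximum of affine functions of $s_j$, so $F_x$ is convex. By Lemma~\ref{lem:lift}, every convex majorant $p$ satisfies $A_p\ge p\circ a\ge f$ on $[0,1]^n$. By Lemma~\ref{lem:convex}, this applies to $p_s$. This proves the first numbered claim, as well as
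\begin{equation}\label{eq:chain}
\conc(f,\Delta_\pi)(x)\le\conc(f,[0,1]^n)(x)\le\inf_p\sum_k\lambda_kp(z_k)\le\inf_sF_x(s).
\end{equation}

For the converse, fix a modulus $(\delta,\Lambda)$ and an affine function $A$ that overestimates $f$ on $\Delta_\pi$. Since $a(\Delta_\pi)=I$, Lemma~\ref{lem:project} gives a convex $\Lambda$-Lipschitz function $p$ with $p\ge\sigma$ on $I$ and $p(z_k)\le A(v_k)+\delta$ for all $k$. Let $\bar p$ interpolate $p$ linearly between $z_0,\dots,z_n$, with its first and last pieces extended to $\R$. Then $\bar p$ is convex, $\Lambda$-Lipschitz and affine on each cell, and
\begin{equation}\label{eq:pbar}
\bar p\ge p\ge\sigma\ \text{ on }I,\qquad\sum_k\lambda_k\bar p(z_k)\le A(x)+\delta .
\end{equation}
Lemma~\ref{lem:sandwich} applies to $\bar p$ for both kinds of cover. It gives $s\in[-\Lambda,\Lambda]^r$ with $F_x(s)\le A(x)+\delta$. Taking the infimum over $A$,
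\[
\min_{s\in[-\Lambda,\Lambda]^r}F_x(s)\le\conc(f,\Delta_\pi)(x)+\delta .
\]
As $\delta>0$ can be arbitrarily small, equality holds throughout \eqref{eq:chain}. The last display is then the second numbered claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Lemmas~\ref{lem:project}--\ref{lem:sandwich} use neither the box nor the signs of $w$. In the first part, ``$\le$'' holds because $f\le p\circ a$. Conversely, let $A\ge f$ on $D$ be affine and let $\delta>0$. Lemma~\ref{lem:project} with $K=D$ gives a convex majorant $p$ with $p\circ a\le A+\delta$ on $D$, and hence $\conc(p\circ a,D)(x)\le A(x)+\delta$. Given a concave cover, Lemmas~\ref{lem:convex} and~\ref{lem:sandwich} let us replace $p$ by some $p_s\le p$. Now take the infimum over $A$ and $\delta$.

In the second part, $\conc(f,D)$ lies between $\conc(f,\Delta_\pi)$ and $\conc(f,[0,1]^n)$ on $\Delta_\pi$. These two agree when $w\in\R^n_+$, by Theorem~\ref{thm:main}. For $w\ge0$, replace $w$ by $w+\kappa\one$ and let $\kappa\downarrow0$. The functions converge uniformly, and so do their envelopes.
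\end{proof}

\subsection{The S-shaped case}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
For $\theta\in[0,1]$ and $k=0,\dots,n$, let
\[
\nu_k(\theta):=(x_{\pi(k)}-\theta)^+-(x_{\pi(k+1)}-\theta)^+\ge0 .
\]
These weights sum to $1-\theta$, and $x=\theta\min\{x/\theta,\one\}+\sum_k\nu_k(\theta)v_k$. Summation by parts shows that the bracket in \eqref{eq:pool} equals
\begin{equation}\label{eq:comb}
\theta f(\min\{x/\theta,\one\})+\sum_k\nu_k(\theta)\,\sigma(z_k).
\end{equation}
This expression is continuous in $\theta$, and it is at most $\conc(f,[0,1]^n)(x)$. We must show that equality holds for some $\theta$.

Choose $\alpha\in I$ such that $\sigma$ is convex on $[z_0,\alpha]$ and concave on $J:=[\alpha,z_n]$. Both the envelope and \eqref{eq:pool} are continuous in $\sigma$ for the uniform norm on $I$. We may therefore replace $\sigma$ by a fine piecewise linear interpolant with a node at $\alpha$, minus a small positive multiple of $(z-\alpha)^3$. Thus we assume that $\sigma$ is Lipschitz, strictly convex on $[z_0,\alpha]$, and strictly concave on $J$.

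Apply Theorem~\ref{thm:main} with the cover $J$, and let $s$ minimize $F_x$ over $\R$. Write $\ell=\ell_1(s;\cdot)$, and let $m$ be the unique point of $J$ with $\ell(m)=\sigma(m)$. By uniqueness, $\ell_1(\cdot\,;z)$ is differentiable at $s$ with derivative $z-m$. The condition $0\in\partial F_x(s)$ gives numbers $\mu_k\in[0,\lambda_k]$ with
\[
\sum_k\mu_k(z_k-m)=0,\qquad
\mu_k=0\ \text{ if }\sigma(z_k)>\ell(z_k),\qquad
\mu_k=\lambda_k\ \text{ if }\sigma(z_k)<\ell(z_k).
\]
If $z_k=m$, we may also take $\mu_k=\lambda_k$.

The set $\{z\in[z_0,\alpha]:\sigma(z)\le\ell(z)\}$ is an interval $[c,\alpha]$. Thus $\sigma>\ell$ on $[z_0,c)$, and strictness gives $\sigma<\ell$ on $(c,z_n]\setminus\{m\}$. It follows that $\mu_k=0$ when $z_k<c$ and $\mu_k=\lambda_k$ when $z_k>c$. With $\theta:=\sum_k\mu_k$, this means that $\sum_{k\ge i}\mu_k=\min\{x_{\pi(i)},\theta\}$ for every $i$. Consequently,
\[
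\lambda_k-\mu_k=\nu_k(\theta),\qquad\sum_k\mu_kv_k=\min\{x,\theta\one\}.
\]
If $\theta>0$, the equation $\sum_k\mu_kz_k=\theta m$ says that $a(\min\{x/\theta,\one\})=m$. Therefore
\[
F_x(s)=\sum_k\mu_k\ell(z_k)+\sum_k(\lambda_k-\mu_k)\sigma(z_k)=\theta\sigma(m)+\sum_k\nu_k(\theta)\sigma(z_k),
\]
which is \eqref{eq:comb}, also when $\theta=0$.
\end{proof}

\section{Separation proofs}\label{sec:sepproof}

Each algorithm begins by sorting $x$ and computing $\pi$, $z_k$ and $\lambda_k$, in $O(n\log n)$ operations.

\subsection{Arbitrary activations: proof of Theorem~\ref{thm:fast}}

We search for a convex majorant that is affine on each cell. Its constraints couple only neighbouring cells, but there are infinitely many of them. We show that $O(L)$ constraints per cell, chosen according to the current majorant, are enough to halve the optimality gap. Once the problem has this chain structure, the extension in \cite{dly} to products of low-dimensional convex sets offers another route to nearly linear time. The argument below needs only linear programming and gives an explicit query count.

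If $\Lambda W<\eps$, increase $\Lambda$ to $\eps/W$, which changes $L$ by at most a constant factor. Replace $\sigma(z)$ by $(\sigma(b+Wz)-\sigma(b))/(\Lambda W)$ and $\eps$ by $\eps/(\Lambda W)$. We may then assume
\[
I=[0,1],\qquad\Lambda=1,\qquad\eps\le1,\qquad|\sigma|\le\tfrac32\ \text{ on }I .
\]
Let $\mathcal P$ be the set of convex functions on $I$ that are affine on each cell, with slopes in $[-1,1]$. Put
\[
c(p):=\sum_k\lambda_kp(z_k),\qquad\OPT:=\inf\{c(p):p\in\mathcal P,\ p\ge\sigma\}.
\]
By \eqref{eq:pbar},
\begin{equation}\label{eq:opt}
\OPT\le\conc(f,[0,1]^n)(x)+\eps/2 .
\end{equation}
The constant $\frac32$ is feasible, so $|\OPT|\le\frac32$. A feasible $p$ with $c(p)\le\frac32$ has $\min p\le\frac32$, and hence $-\frac32\le p\le\frac52$. By compactness, there is an optimal $p^*$ within these bounds.

Set
\[
\eta:=\eps/12,\qquad N:=\lceil\log_2(1/\eta)\rceil=O(L),\qquad G:=\{0\}\cup\{\pm2^i\eta:0\le i\le N\}.
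\]
Suppose $p\in\mathcal P$ satisfies $p\ge\sigma$, and let $p'_k$ be its slope on $I_k$. For each $k$ and each $\gamma\in G$, make a support query on $I_k$ with slope $p'_k-\gamma$ and error at most $\eta$. We call the answers $t_{k,\gamma}$ the \emph{samples} of $p$.

\begin{lemma}\label{lem:half}
If $q\in\mathcal P$ satisfies $q\ge\sigma$ at all samples of $p$, then $p^+:=\frac12(p+q)+\eta$ belongs to $\mathcal P$ and satisfies $p^+\ge\sigma$ on all of $I$.
\end{lemma}

\begin{proof}
Membership in $\mathcal P$ is clear. Put $g:=p-\sigma\ge0$ and $e:=p-q$. Since $p^+-\sigma=g-e/2+\eta$, we need to show $e\le2g+2\eta$.

Fix a cell $I_k$ and $z\in I_k$. For every $\gamma\in G$, the sample $t=t_{k,\gamma}$ minimizes $g(t)-\gamma t$ on $I_k$ up to error $\eta$. This and the hypothesis on $q$ give
\begin{equation}\label{eq:sample}
\gamma(z-t)\le g(z)-g(t)+\eta,\qquad e(t)\le g(t).
\end{equation}
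On $I_k$, the function $e$ is affine with some slope $\xi\in[-2,2]$.

If $|\xi|<\eta$, use \eqref{eq:sample} with $\gamma=0$ to get $e(z)\le e(t)+\eta\le g(t)+\eta\le g(z)+2\eta$.

Otherwise $\xi=\rho\gamma$ for some $\gamma\in G$ and $\rho\in[1,2]$, because $2^{N+1}\eta\ge2$. For this $\gamma$,
\[
e(z)=e(t)+\rho\gamma(z-t)\le(1-\rho)g(t)+\rho\,g(z)+\rho\eta\le2g(z)+2\eta .\qedhere
\]
\end{proof}

To find a good $q$, we use the following result. The notation $\widetilde O$ hides polylogarithmic factors.

\begin{lemma}[{\cite[Theorem 1.1]{dly}}]\label{lem:dly}
Consider the linear program $\min\{c^\top y:My=h,\ l\le y\le u\}$ with $m$ variables, where $M$ has full row rank. Call two rows adjacent if some column is nonzero in both, and suppose that a tree decomposition of this graph of width $\tau$ is given. Suppose also that some $y$ with $My=h$ satisfies $l+\varrho\one\le y\le u-\varrho\one$, where $\varrho>0$. Let $R=\|u-l\|_2$. For $0<\kappa\le\frac12$, a feasible point with objective value within $\kappa\|c\|_2R$ of the optimum can be found in expected time $\widetilde O(m\tau^2\log(R/(\varrho\kappa)))$.
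\end{lemma}

\begin{lemma}\label{lem:lp}
Given the samples of $p$, one can find $q\in\mathcal P$ with $q\ge\sigma$ at the samples and $c(q)\le\OPT+\eta$, in $n(L+\log n)^{O(1)}$ expected operations.
\end{lemma}

\begin{proof}
Represent $q$ by its values $q_k=q(z_k)$ and its slopes $s_k$. Minimize $\sum_k\lambda_kq_k$ subject to the following group of equations for each $k=1,\dots,n$:
\begin{align*}
q_k-q_{k-1}-(z_k-z_{k-1})s_k&=0,\\
s_{k+1}-s_k-d_k&=0&&\text{if }k<n,\\
q_{k-1}+(t_{k,\gamma}-z_{k-1})s_k-u_{k,\gamma}&=\sigma(t_{k,\gamma})&&\text{for }\gamma\in G.
\end{align*}
The bounds are $q_k\in[-4,4]$, $s_k\in[-1,1]$, $d_k\in[0,2]$ and $u_{k,\gamma}\in[0,6]$. Every feasible point represents some $q\in\mathcal P$ with $q\ge\sigma$ at the samples. The function $p^*$ gives a feasible point, so the optimal value is at most $\OPT$.

We check the hypotheses of Lemma~\ref{lem:dly}. There are $O(nL)$ variables. Rows of the second and third kinds each have a private variable, and those of the first kind are triangular in $q_1,\dots,q_n$. Thus the matrix has full row rank. Groups $k$ and $k'$ share a variable only if $|k-k'|\le1$, so the unions of two consecutive groups form a path decomposition of width $O(L)$.

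For an interior point, choose $q_0=2$ and $s_k=k/(2n)$. Then $q_k\in[2,\frac52]$, $d_k=1/(2n)$ and $u_{k,\gamma}\in[\frac12,4]$, so we can take $\varrho=1/(2n)$. Finally, $\|\lambda\|_2\le1$ and $1\le R=O(\sqrt{nL})$. Apply Lemma~\ref{lem:dly} with $\kappa=\eta/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Start from $p\equiv\frac32$ and repeat the following $N$ times: compute the samples of $p$, obtain $q$ from Lemma~\ref{lem:lp}, and replace $p$ by $p^+$. By Lemma~\ref{lem:half}, every iterate is a convex majorant in $\mathcal P$. Moreover,
\[
c(p^+)-\OPT\le\tfrac12\big(c(p)-\OPT\big)+\tfrac32\eta .
\]
The initial gap is at most $3$, so the final gap is at most $3\cdot2^{-N}+3\eta\le6\eta=\eps/2$.

Return $A_p$. It overestimates $f$ by Lemma~\ref{lem:lift}, and \eqref{eq:opt} gives $A_p(x)=c(p)\le\conc(f,[0,1]^n)(x)+\eps$. There are $O(L)$ rounds, each with $n|G|=O(nL)$ queries and one application of Lemma~\ref{lem:lp}.
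\end{proof}

\subsection{Exact separation: proof of Theorem~\ref{thm:exact}}

In both cases $\sigma$ is Lipschitz on $I$. By Theorem~\ref{thm:main}, it suffices to find a minimizer $s$ of $F_x$ and return $A_{p_s}$.

\paragraph{Case 1: one concave interval.}
Let $J=[\alpha,\beta]$ be the cover, and write $\ell$ for $\ell_1$. Call $k$ \emph{active} at $s$ if $\ell(s;z_k)\ge\sigma(z_k)$. Indices with $z_k\in J$ are always active. If $z_k<\alpha$, then $k$ is active exactly when
\[
s\le\tau_k:=\max_{t\in J}\frac{\sigma(t)-\sigma(z_k)}{t-z_k}.
\]
Because $\sigma$ is convex on $[z_k,\alpha]$, the maximum is unchanged if $t$ ranges over $(z_k,\beta]$. Hence $\tau_k$ is the right derivative of $\conc(\sigma,[z_k,\beta])$ at $z_k$, and it costs one convexification. Symmetrically, if $z_k>\beta$, then $k$ is active exactly when $s\ge\tau_k$, where $\tau_k$ is now the left derivative of $\conc(\sigma,[\alpha,z_k])$ at $z_k$.

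The function $\sigma-\ell(s;\cdot)$ is convex on each side of $J$ and nonpositive on $J$. So if $k$ is active, every $k'$ with $z_{k'}$ between $z_k$ and $J$ is active too. It follows that the thresholds $\tau_k$ form two nondecreasing lists, one for each side of $J$.

For any $s$, let $t$ answer the support query on $J$ with slope $s$. Then $\sum_{k\text{ active}}\lambda_k(z_k-t)$ is a subgradient of $F_x$ at $s$, and it is computed in $O(n)$ operations. Its sign tells us on which side of $s$ to look for a minimizer. Starting from $[-\Lambda,\Lambda]$, perform a binary search in each of the two lists, computing a threshold only when it is probed. After $O(\log n)$ probes, we have an interval $[s^-,s^+]$ that contains a minimizer and has no threshold in its interior.

If $s^-=s^+$, we are done. Otherwise the active set $K$ is constant on $(s^-,s^+)$, and we find it at the midpoint. Put $\theta=\sum_{k\in K}\lambda_k$. If $\theta=0$, then $F_x$ is constant on $[s^-,s^+]$. If $\theta>0$, put $m=\theta^{-1}\sum_{k\in K}\lambda_kz_k$, so that
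\[
F_x(s)=\sum_{k\notin K}\lambda_k\sigma(z_k)+\theta\,\ell(s;m)\qquad\text{for }s\in[s^-,s^+].
\]
If $m\notin J$, this is monotone in $s$, and an endpoint is optimal. If $m\in J$, the convex function $\ell(\cdot\,;m)$ attains its minimum value $\sigma(m)$ at any supergradient of $\sigma|_J$ at $m$. The projection of this supergradient onto $[s^-,s^+]$ is then optimal.

\paragraph{Case 2: piecewise linear activations.}
Let $t_1,\dots,t_r$ be the breakpoints in $I$ at which the slope of $\sigma$ decreases. The singletons $\{t_j\}$ form a concave cover, and minimizing $F_x$ is the linear program
\[
\min_{q,s}\Big\{\sum_k\lambda_kq_k\ :\ q_k\ge\sigma(z_k)\ \ \forall k,\quad q_k-(z_k-t_j)s_j\ge\sigma(t_j)\ \ \forall k,j\Big\}.
\]
Every inequality involves at most two variables. Dadush et al.\ \cite{dadush} prove that linear programs with this property can be solved in strongly polynomial time. \qed

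\subsection{No finite recursion: proof of Theorem~\ref{thm:nofinite}}

Let $\mathbb K$ be the field of real constructible numbers, that is, the smallest subfield of $\R$ closed under square roots of positive elements. We show that the procedure never leaves $\mathbb K$, while the value $V$ in \eqref{eq:V} lies outside $\mathbb K$.

Evaluating $\sigma$ preserves $\mathbb K$. On an interval with endpoints in $\mathbb K$, the concave envelope of $\sigma$ consists of at most two arcs of the given parabolas and one segment. The segment is the chord between the endpoints, a tangent from an endpoint to one of the parabolas, or their common tangent. In each case it is determined by equations of degree at most two over $\mathbb K$. Hence the breakpoints and coefficients of the envelope lie in $\mathbb K$. So do its values and one-sided derivatives at points of $\mathbb K$, and the answers to support queries with slopes in $\mathbb K$.

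Next, the number $t$ of Example~\ref{ex:main} is a root of
\[
P(T)=T^4-2T^2-2T+1 .
\]
The polynomial $P(T+1)=T^4+4T^3+4T^2-2T-2$ is irreducible over $\mathbb Q$ by Eisenstein's criterion at $2$. The resolvent cubic of $P$ is $Y^3+2Y^2-4Y-12=(Y+2)^2(Y-2)-4$. It is negative for $Y\le2$ and positive for $Y\ge3$, so it has no integer root and is irreducible over $\mathbb Q$. The Galois group of $P$ is therefore $A_4$ or $S_4$. Its order is not a power of two, so $t\notin\mathbb K$.

Finally, consider the cubic
\[
H(T)=(2V-5-T)(1-T^2)+1,
\]
whose coefficients lie in $\mathbb Q(V)$. By \eqref{eq:V} we have $2V-5-t=-1/(1-t^2)$, so
\[
H(t)=0,\qquad H'(t)=-(1-t^2)+\frac{2t}{1-t^2}=0 .
\]
Thus the square of the minimal polynomial of $t$ over $\mathbb Q(V)$ divides a cubic. This minimal polynomial must be linear, which means $t\in\mathbb Q(V)$. Since $t\notin\mathbb K$, we conclude that $V\notin\mathbb K$. \qed

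\appendix

\section{Concave covers of common activations}\label{app:list}

Table~\ref{tab:covers} gives concave covers for $\sigma$ and for $-\sigma$. They yield the concave and the convex envelope, respectively. Each interval is to be intersected with $I$, and dropped if the intersection is empty.

\begin{table}[ht]
\centering
\small
\caption{Concave covers for Theorem~\ref{thm:main}}\label{tab:covers}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Activation} & \textbf{Cover for $\sigma$} & \textbf{Cover for $-\sigma$}\\ \hline
Convex (ReLU, softplus) & empty & $\R$\\ \hline
S-shaped, with inflection at $\alpha$ & $[\alpha,\infty)$ & $(-\infty,\alpha]$\\ \hline
GELU, $z\Phi(z)$ & $(-\infty,-\sqrt2],\ [\sqrt2,\infty)$ & $[-\sqrt2,\sqrt2]$\\ \hline
SiLU, $z/(1+e^{-z})$ & $(-\infty,-\zeta],\ [\zeta,\infty)$ & $[-\zeta,\zeta]$\\ \hline
Hard-swish, $z\min\{(z+3)^+,6\}/6$ & $\{-3\},\ \{3\}$ & $[-3,3]$\\ \hline
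Gaussian, $e^{-z^2/2}$ & $[-1,1]$ & $(-\infty,-1],\ [1,\infty)$\\ \hline
Piecewise linear & concave breakpoints & convex breakpoints\\ \hline
\end{tabular}
\end{table}

Here $\Phi$ is the standard normal distribution function, and $\zeta\approx2.4$ is the positive solution of $\zeta\tanh(\zeta/2)=2$. The entries for GELU and SiLU follow from their second derivatives,
\[
(2-z^2)\,\Phi'(z)\qquad\text{and}\qquad\frac{2-z\tanh(z/2)}{4\cosh^2(z/2)} .
\]
In \cite{cm}, SiLU is listed as S-shaped up to a reflection. Since it has the two inflection points $\pm\zeta$, that description applies only when the interior of $I$ contains at most one of them.

\end{document}
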